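\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

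\begin{document}

\title{Toric degenerations without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the Okounkov body of a projective variety $X$ for an arbitrary flag, and let $P$ be a full-dimensional rational polytope in its interior. We show that $X$ degenerates to a reduced union of toric varieties, one of which has polytope $P$. After imposing finitely many moving base points, one obtains an irreducible limit whose normalization is the toric variety of $P$. For flags of hyperplane sections, every such $P$ comes from a fixed birational subsystem with finitely generated semigroup. For other flags, in every dimension at least two, such subsystems can be confined to an arbitrarily small fraction of the volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $d$-dimensional projective variety over an algebraically closed field $k$ of any characteristic. Fix a flag $Y_\bullet$ of subvarieties $X=Y_0\supset\cdots\supset Y_d=\{p\}$, all nonsingular at $p$, and a nonzero linear system $V\subseteq H^0(X,\cL)$. The flag gives a valuation $\nu$ on the ring $R(V)=\bigoplus V^m$, and hence a semigroup $\Gamma=\Gamma(V)\subseteq\N\times\N^d$ and an Okounkov body $\Delta=\Delta(V)\subseteq\R^d$ \cite{lm,kk}. Put $X(V)=\Proj R(V)$.

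Anderson proved that if $\Gamma$ is finitely generated, then $X(V)$ degenerates to the toric variety $\Proj k[\Gamma]$, compatibly with torus actions and with the members of the flag \cite[Theorem 1.1]{an}. The hypothesis is hard to check and often false. Nor can it always be repaired by changing the flag: a complex curve of genus at least two, with a very general polarization, has no $k^*$-equivariant degeneration to an irreducible toric variety \cite{kmm}.

Our first result is a version of Anderson's theorem with no hypothesis on the semigroup. Call $u\in\Delta$ \emph{valuative} if $(m,mu)\in\Gamma$ for some $m>0$. A \emph{valuative polytope} is a polytope $P\subseteq\Delta$ with valuative vertices and with $\dim P=\dim\Delta$. Every rational polytope of that dimension in the relative interior of $\Delta$ is valuative, and $\Delta$ itself is a valuative polytope exactly when $\Gamma$ is finitely generated. Set $\Gamma_P=\Gamma\cap\Cone(P)$, where $\Cone(P)$ is the cone over $\{1\}\times P$. Let $X_P$ be the normal toric variety of $P$, for the lattice generated by $\Gamma$. By a \emph{degeneration} of a variety we mean a $k^*$-equivariant flat projective family over $\A^1$ whose fibers away from $0$ are that variety.

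\begin{theorem}\label{t:main}
Let $V$ and $Y_\bullet$ be arbitrary, and let $P\subseteq\Delta$ be a valuative polytope.
\begin{enumerate}
\item There is a degeneration $\XX$ of $X(V)$ whose special fiber $X_0$ is reduced and carries a torus action with finitely many orbits. One component of $X_0$ is $\Proj k[\Gamma_P]$. It has normalization $X_P$, and accounts for the fraction $\vol P/\vol\Delta$ of the degree. The polytope of each other component is an iterated pyramid over a (possibly empty) face of $P$.

\smallskip
\item If a torus $T$ acts on $(X,\cL)$ preserving $V$ and $Y_\bullet$, then $\XX$ can be taken $T$-equivariant.

\smallskip
\item Given finitely many finite morphisms of varieties $Z\to X(V)$, one can choose $\XX$ so that each extends to a finite morphism of degenerations $\ZZ\to\XX$, with special fiber $Z_0$ a reduced union of toric varieties.

\smallskip
\item If one of these is the inclusion of $Z=Y_r(V)$, with $Y_r$ not in the base locus of $V$, then $Z_0$ contains a subvariety mapping isomorphically onto the orbit closure in $\Proj k[\Gamma_P]$ given by the face $P\cap\{u_1=\cdots=u_r=0\}$.
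\end{enumerate}
\end{theorem}

\noindent
When $\Gamma$ is finitely generated, the choice $P=\Delta$ leaves no degree for other components, and one recovers Anderson's degeneration. In general their share of the degree can be made arbitrarily small, although by the example of curves it cannot always be made zero. They can be removed entirely by imposing base points which move with the parameter.

\begin{theorem}\label{t:moving}
Let $V$ and $Y_\bullet$ be arbitrary, with $n=\dim X(V)\geq1$, and let $P$ be a valuative polytope. There are integers $m,j>0$ and a flat projective family $\YY\to B$ over a smooth pointed curve $(B,0)$ with the following properties.
\begin{enumerate}
\item The fiber $\YY_0$ is reduced and irreducible. Its normalization is $X_P$, and the dense torus of $X_P$ embeds in $\YY_0$.

\smallskip
\item For $b\neq0$, the fiber $\YY_b$ is birational to $X(V)$. It equals $X(W_b)$, where $W_b\subseteq V^{mj}$ consists of the sections vanishing to order at least $j$ at $n!\,m^n(\vol\Delta-\vol P)$ distinct nonsingular points of $X(V)$, which depend on $b$.
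\end{enumerate}
\end{theorem}

The strongest statement one could hope for is that Anderson's hypothesis itself always holds up to $\varepsilon$, in the manner of Fujita approximation. That is, one would like a fixed subsystem $W\subseteq V^m$, with $\Gamma(W)$ finitely generated and $\frac1m\Delta(W)$ close to $\Delta$. To say anything about $X$, such a system should be \emph{birational}, meaning that $X\dashrightarrow X(W)$ is birational. We prove this, in a sharper form, for a class of flags which exist on every variety, and we disprove it in general.

For $V$ very ample, call $Y_\bullet$ a \emph{hyperplane flag} if there are $y_1,\ldots,y_{d-1}\in V$ with common zero set $Y_{d-1}$, such that $y_1,\ldots,y_r$ generate the ideal of $Y_r$ at $p$ for each $r<d$. Such flags exist by Bertini's theorem, and every flag on a curve is one.

\begin{theorem}\label{t:sub}
\leavevmode
\begin{enumerate}
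\item Let $V$ be very ample and $Y_\bullet$ a hyperplane flag. For every $d$-dimensional rational polytope $P$ in the interior of $\Delta$, there are an integer $m$ and a birational system $W\subseteq V^m$ such that $\Gamma(W)$ is finitely generated and $\Delta(W)=mP$.

\smallskip
\item For every $d\geq2$ and $\varepsilon>0$, there are a smooth rational $d$-fold, a flag, and a complete very ample system $V$, such that
\[
\vol\big(\tfrac1m\Delta(W)\big)\leq\varepsilon\,\vol\Delta(V)
\]
for all $m$ and all birational $W\subseteq V^m$ with $\Gamma(W)$ finitely generated.
\end{enumerate}
\end{theorem}

\noindent
Part (b) comes from an inequality of Hodge index type, which finite generation forces in the presence of a nodal curve (Proposition~\ref{p:node}).

The closest earlier result for arbitrary valuations is Kaveh's \cite{ka}. For a smooth complex variety, he constructs a non-proper family whose special fiber is a torus carrying almost all of the volume. He observes that the closure of this family has a toric component in its special fiber. Theorem~\ref{t:main} controls the whole special fiber, including its scheme structure. Teissier \cite{te} degenerates rings to associated graded rings that need not be Noetherian. If one gives up the flag and its Okounkov body, then every projective variety in characteristic zero degenerates to a $T$-variety of complexity one \cite{kmm}, and reduced unions of toric varieties arise from Seshadri stratifications \cite{cfl} and from limit branchvarieties \cite{ak}. Our method for making limits reduced is that of \cite{re,kn,ak}, and we use Anderson's method to pass to a one-parameter family.

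Two limitations should be noted. We do not claim that the torus action on $X_P$ descends to $\YY_0$ in Theorem~\ref{t:moving}. Also, Theorem~\ref{t:main}(c) concerns finite morphisms, whereas \cite[Theorem 1.1(c)]{an} concerns birational ones.

\section{Valuations and semigroups}\label{s:vals}

Choose local coordinates $y_1,\ldots,y_d$ at $p$ with $Y_r=\{y_1=\cdots=y_r=0\}$, and trivialize $\cL$ near $p$. A nonzero $f\in V^m$ becomes a power series, and $\nu(f)=(\nu_1(f),\ldots,\nu_d(f))$ is its lexicographically smallest exponent. The semigroup $\Gamma$ consists of the pairs $(m,\nu(f))$, and $\Delta$ is the closed convex hull of the points $\nu(f)/m$. Taking leading terms identifies the associated graded ring of $R(V)$ with $k[\Gamma]$. In particular, $\dim V^m$ is the number of elements of $\Gamma$ of degree $m$.

Put $n=\dim\Delta$, and normalize $n$-dimensional volume using the lattice $\Z\Gamma\cap(\{0\}\times\Z^d)$. This lattice is $\Z^d$ when $V$ is birational. We use the following theorem from \cite[\S1]{kk}: if a subsemigroup $\Gamma'\subseteq\Gamma$ generates $\Z\Gamma$ and has convex body $\Delta'$, then
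\begin{equation}\label{e:growth}
\#\{u \mid (m,u)\in\Gamma'\}\sim\vol(\Delta')\,m^n .
\end{equation}
Thus $X(V)$ has dimension $n$ and degree $n!\vol\Delta$.

\begin{lemma}\label{l:valuative}
\leavevmode
\begin{enumerate}
\item Rational points in the relative interior of $\Delta$, or in a valuative polytope, are valuative.
\item If $P$ is a valuative polytope, then $\Gamma_P$ is finitely generated and generates $\Z\Gamma$. Hence $\Proj k[\Gamma_P]$ has normalization $X_P$ and degree $n!\vol P$.
\item $\Gamma$ is finitely generated if and only if $\Delta$ is a valuative polytope.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex set and its closure have the same relative interior. So in both cases of (a), the vector $(1,u)$ is a nonnegative rational combination of elements of $\Gamma$, and we may clear denominators.

For (b), let $\Gamma'\subseteq\Gamma_P$ be generated by one element on each ray of $\Cone(P)$. The lattice points of this cone span a finite $k[\Gamma']$-module, so its submodule $k[\Gamma_P]$ is finite as well. If $\gamma_0\in\Gamma_P$ is in the relative interior of the cone and $\gamma\in\Gamma$, then $\gamma+j\gamma_0\in\Gamma_P$ for large $j$. Thus $\Z\Gamma_P=\Z\Gamma$, and \eqref{e:growth} gives the degree. One implication in (c) is clear, and the other is (b).
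\end{proof}

\section{Filtrations with reduced associated graded rings}\label{s:filt}

In this section, an \emph{algebra} is a finitely generated $\N$-graded $k$-algebra whose degree zero part is $k$. It may have a further grading by a lattice, which all maps are then required to respect.

Let $S=k[x_1,\ldots,x_s]$, with homogeneous variables of positive degree, and let $\phi\colon S\to R$ be a finite homomorphism to a reduced algebra. Give the variables integer weights $\omega_1,\ldots,\omega_s$. Let $S_{\geq a}$ be the span of the monomials of weight at least $a$. The \emph{initial form} of a polynomial is its part of lowest weight. For $a\in\Q$, let $R_{\geq a}$ be the set of $f\in R$ which satisfy an equation
\begin{equation}\label{e:integral}
f^r+\phi(c_1)f^{r-1}+\cdots+\phi(c_r)=0,\qquad c_i\in S_{\geq ia}.
\end{equation}
The next lemma is a weighted form of the construction in \cite{re,kn}.

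\begin{lemma}\label{l:rees}
The sets $R_{\geq a}$ form a decreasing multiplicative filtration by graded subspaces. It is exhaustive and separated, and it jumps only in $\frac1N\Z$, for some $N$. Moreover:
\begin{enumerate}
\item The ring $\gr R$ is reduced. It is finite over $S$ via the map sending $x_i$ to the class of $\phi(x_i)$ in $R_{\geq\omega_i}/R_{>\omega_i}$.
\item The kernel of $S\to\gr R$ contains the initial forms of all elements of $\ker\phi$.
\item Every homomorphism of reduced finite $S$-algebras preserves the filtrations.
\item Let $\rho\colon R\to G$ be a homomorphism to a domain with a $\Z$-valued valuation $v$, trivial on $k$. If $v(\rho\phi(x_i))\geq\omega_i$ for all $i$, then $v\geq a$ on $\rho(R_{\geq a})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=k[t,t^{-\omega_1}x_1,\ldots,t^{-\omega_s}x_s]\subseteq S[t^{\pm1}]$. Condition \eqref{e:integral} says that $t^{-a}f$ is integral over $A$. Choose a finite $A$-subalgebra $A'\subseteq R[t^{\pm1}]$ with $A'[t^{-1}]=R[t^{\pm1}]$. Its normalization $A''$ is a product of normal domains, and is finite over $A$. Let $v_1,\ldots,v_\ell$ be the valuations at the height one primes of $A''$ containing $t$, scaled so that $v_i(t)=1$. An element of $A''[t^{-1}]$ lies in $A''$ exactly when all $v_i$ are nonnegative on it. Applying this to a power of $t^{-a}f$ gives
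\[
R_{\geq a}=\{f \mid q(f)\geq a\},\qquad\text{where } q=\min_i v_i .
\]
So we have a multiplicative filtration with jumps in some $\frac1N\Z$, and $q(f^r)=rq(f)$.

Replacing $\omega$ by $N\omega$ only rescales the indices, so assume $N=1$. The Rees algebra $\bar A=\bigoplus_{a\in\Z}t^{-a}R_{\geq a}$ is then the integral closure of $A$ in $R[t^{\pm1}]$. It is therefore finite over $A$, and homogeneous for all the gradings. If $f$ has degree $m$, we may take $c_i$ of degree $im$ in \eqref{e:integral}. For $a$ large in terms of $m$, this forces all $c_i=0$, and so $f=0$. Thus the filtration is separated.

The ring $\gr R=\bar A/t\bar A$ is finite over $A/tA\cong S$. It has no nonzero homogeneous nilpotents, because $q(f^r)=rq(f)$, and so it is reduced. This proves (a). Part (b) follows from $\phi(S_{\geq a})\subseteq R_{\geq a}$, and (c) and (d) are immediate from \eqref{e:integral}.
\end{proof}

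Now give the variables weights in $\Z^c$, ordered lexicographically. Part (a) allows us to repeat the construction: set $R^{(0)}=R$, and let $R^{(j)}=\gr R^{(j-1)}$, using the $j$th coordinate of the weights. Each step adds one grading and preserves the earlier ones. Successive refinement defines a multiplicative filtration of $R$ indexed by $\Q^c$, with associated graded ring $R^{(c)}$. From now on we denote this ring by $\gr R$. By induction, parts (a), (b) and (c) of Lemma~\ref{l:rees} hold for this filtration too.

To obtain families over $\A^1$, we follow \cite[\S5]{an}.

\begin{lemma}\label{l:family}
Consider finitely many reduced finite $S$-algebras, filtered as above, and finitely many $S$-algebra maps among them. Then each $\Proj R$ has a degeneration with special fiber $\Proj\gr R$, in such a way that the maps extend to finite morphisms of degenerations, induced on special fibers by the associated graded maps. The families are equivariant for the torus of any further grading.
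\end{lemma}

\begin{proof}
For each algebra, lift homogeneous generators of $\gr R$ to homogeneous elements $h_i\in R$, of filtration degrees $\lambda_i\in\Q^c$. The monomials in the $h_i$ of weight at least $\lambda$ span $R_{\geq\lambda}$, since the filtration is finite in each degree. Choose finitely many homogeneous generators for the relations in $\gr R$. Each becomes a relation among the $h_i$ after adding terms of larger weight. Likewise, each given map sends $h_i$ to a polynomial in the generators of the target whose terms have weight at least $\lambda_i$.

Only finitely many strict inequalities have occurred. Choose a linear map $\pi\colon\Q^c\to\Q$ which preserves them and is integral on all the $\lambda_i$. Filter each algebra by the weights $\pi(\lambda_i)$. The chosen relations hold in the new associated graded ring, so it is a quotient of $\gr R$. The two rings are equal, because both have the Hilbert function of $R$. The given maps preserve the new filtrations and induce the same graded maps as before.

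The required families are $\Proj k[t,t^{-\pi(\lambda_i)}h_i]\to\A^1$. These rings lie in $R[t^{\pm1}]$, so they are flat over $k[t]$. The maps between the rings $\gr R$ are finite, since all of them are finite over $S$. Lifts of homogeneous module generators generate the Rees algebras, by descending induction on the filtration in each degree. Hence the morphisms of families are finite.
\end{proof}

\section{Degenerations}\label{s:deg}

We present $R(V)$ using generators of $\Gamma_P$, together with extra variables which record the failure of the toric relations. Each extra variable receives a weight slightly below its true value, in a new direction of its own.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $R=R(V)$. Choose $f_1,\ldots,f_a$, with $f_i\in V^{m_i}$ of leading coefficient $1$, such that the pairs $(m_i,\nu(f_i))$ generate $\Gamma_P$. Choose finitely many binomials $x^\alpha-x^\beta$ generating the kernel of $k[x_1,\ldots,x_a]\to k[\Gamma_P]$. Let $g_1,\ldots,g_b$ be a list consisting of a basis of $V$ and of those differences $f^\alpha-f^\beta$ which are nonzero. We have a graded surjection
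\[
\phi\colon S=k[x_1,\ldots,x_a,z_1,\ldots,z_b]\to R,\qquad x_i\mapsto f_i,\quad z_j\mapsto g_j.
\]
Assign weights in $\Z^d\times\Z^b$ by
\[
\omega(x_i)=(\nu(f_i),0),\qquad \omega(z_j)=(\nu(g_j),-e_j),
\]
where $e_1,\ldots,e_b$ is the standard basis. Section~\ref{s:filt} gives a degeneration of $X(V)$ to the reduced scheme $X_0=\Proj\gr R$.

\smallskip
\emph{There are finitely many orbits.} If $g_j=f^\alpha-f^\beta$, then the leading terms cancel, so $\nu(g_j)>\nu(f^\alpha)=\nu(f^\beta)$. Hence $x^\alpha-x^\beta-z_j\in\ker\phi$ has initial form $x^\alpha-x^\beta$. If instead $f^\alpha=f^\beta$, the binomial lies in $\ker\phi$ and is its own initial form. By Lemma~\ref{l:rees}(a) and (b), we obtain a finite graded homomorphism
\begin{equation}\label{e:finite}
k[\Gamma_P][z_1,\ldots,z_b]\to\gr R .
\end{equation}
The source is the semigroup ring of $\Gamma_P\times\N^b$, and degree and weight together embed this semigroup in $\Z\times\Z^{d+b}$. So the torus defined by the gradings has finitely many orbits on its spectrum. The same is true of $\Spec\gr R$, which maps to that spectrum equivariantly with finite fibers. Each component of $\Spec\gr R$ is finite over an orbit closure, so its cone of weights is a face of $\Cone(P)\times\R_{\geq0}^b$. Such a face is the cone over an iterated pyramid over a face of $P$.

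\smallskip
\emph{The distinguished component.} For $0\leq j\leq d$, let $G^{(j)}$ be the associated graded ring of $R$ for $(\nu_1,\ldots,\nu_j)$. Thus $G^{(0)}=R$ and $G^{(d)}=k[\Gamma]$. The function $\nu_j$ is defined on homogeneous elements of $G^{(j-1)}$. Taking the minimum over homogeneous components extends it to a valuation $v_j$, whose associated graded ring is $G^{(j)}$. For $j>d$, let $G^{(j)}=k[\Gamma]$ and let $v_j$ be the trivial valuation. For every variable $\xi$ of $S$ we have
\begin{equation}\label{e:below}
(\nu(\phi(\xi)),0)\geq\omega(\xi),
\end{equation}
with equality for the $x_i$ and strict inequality for the $z_j$.

We construct graded maps $\rho_j\colon R^{(j)}\to G^{(j)}$, starting from the identity, which send $\xi$ to the class of $\phi(\xi)$ in the degree given by the first $j$ coordinates of $\omega(\xi)$. Suppose $\rho_{j-1}$ is given. Either $\rho_{j-1}(\xi)=0$, or the two sides of \eqref{e:below} agree in their first $j-1$ coordinates. In both cases $v_j(\rho_{j-1}(\xi))$ is at least the $j$th coordinate of $\omega(\xi)$. By Lemma~\ref{l:rees}(d), $\rho_{j-1}$ is filtered, and we take $\rho_j=\gr\rho_{j-1}$.

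The last map $\rho\colon\gr R\to k[\Gamma]$ kills the $z_j$ and sends the $x_i$ to the generators of $k[\Gamma_P]$. Its image is spanned by monomials, and by \eqref{e:finite} it is integral over $k[\Gamma_P]$. The exponents of these monomials therefore lie in $\Gamma\cap\Cone(P)$, so the image is exactly $k[\Gamma_P]$. Thus $\Proj k[\Gamma_P]$ is a closed subvariety of $X_0$. Both have dimension $n$, so it is a component. Lemma~\ref{l:valuative}(b) completes the proof of (a).

\smallskip
\emph{Compatibilities.} In (b), the torus $T$ preserves $\nu$. So the $f_i$ and the basis of $V$ may be chosen to be eigenvectors. The eigenvectors $f^\alpha$ and $f^\beta$ have the same nonzero class in $G^{(d)}$, so they have the same character. Hence every $g_j$ is an eigenvector, and the whole construction respects the grading by characters of $T$.

In (c), write $Z=\Proj R_Z$, with $R_Z$ a graded domain finite over $R$, and hence over $S$. Lemma~\ref{l:family} gives the morphism of degenerations. The ring $\gr R_Z$ is reduced and finite over the source of \eqref{e:finite}, so $Z_0$ also has finitely many orbits.

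In (d), take $R_Z=R(V|_{Y_r})$. It carries the valuation $(0,\ldots,0,\nu_{r+1},\ldots,\nu_d)$, whose semigroup is $\Gamma'=\Gamma\cap\{u_1=\cdots=u_r=0\}$. Each $\phi(\xi)$ either restricts to zero on $Y_r$ or keeps its value. So the construction of $\rho$ applies to $R_Z$, and gives a map $\gr R_Z\to k[\Gamma']$ with image $k[\Gamma_P\cap\Gamma']$. It is compatible with $\rho$ and with the projection $k[\Gamma_P]\to k[\Gamma_P\cap\Gamma']$, which proves (d).
\end{proof}

\begin{example}
For a smooth complex plane cubic flagged at a very general point, $\Delta=[0,3]$ and the endpoint $3$ is not valuative; this is one of the examples of non-finite generation in \cite[\S5]{an}. The interval $[0,3-\frac1m]$ is valuative for every $m\geq 1$. The corresponding limit consists of a monomial curve of degree $3-\frac1m$ and toric curves of total degree $\frac1m$. (The degrees are fractional because $\gr R$ is not generated in degree one.)
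\end{example}

\section{Irreducible limits}\label{s:irred}

We will contract the extra components by making the polarization degenerate on them. For this we need a relative case of the theorem of Zariski and Fujita on finite base loci \cite{za,fu}, which we prove directly.

\begin{lemma}\label{l:zariski}
Let $Y$ be projective over a Noetherian ring $A$, and let $s_1,\ldots,s_n$ be sections of a line bundle $\cM$. Suppose their zero scheme $Z$ is finite over $A$, and that they form a regular sequence at each point of $Z$. Then $\cM^j$ is globally generated for all large $j$.
\end{lemma}

\begin{proof}
Let $\sigma\colon\widetilde Y\to Y$ be the blow-up of $Z$, with exceptional divisor $E=Z\times_A\P^{n-1}_A$. The $s_i$ define a morphism $f\colon\widetilde Y\to\P^{n-1}_A$, finite on $E$, with $\sigma^*\cM=f^*\O(1)\otimes\O(E)$. Put $F_j=f_*\O(jE)$ and $H_j=H^0(Z,\cM^j)$. There are exact sequences
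\[
0\to F_{j-1}\to F_j\to H_j\otimes\O(-j)\to R^1f_*\O((j-1)E)\to R^1f_*\O(jE)\to0.
\]
A sequence of surjections of coherent sheaves stabilizes. So there is a $j_0$ with $F_j/F_{j-1}=H_j\otimes\O(-j)$ for all $j>j_0$.

For large $j$ we have $H^1(F_{j_0}(j))=0$, and $H^1(H_i\otimes\O(j-i))=0$ whenever $i\leq j$. Therefore $H^1(F_{j-1}(j))=0$, and $H^0(Y,\cM^j)=H^0(F_j(j))$ surjects onto $H_j$. Thus $\cM^j$ is generated along the affine scheme $Z$. Elsewhere it is generated by the $s_i^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moving}]
Take $\XX$ from Theorem~\ref{t:main}, and choose $m$ so that $\O(m)$ embeds it in a projective space over $\A^1$. Write $X_0=X^\circ\cup F$, where $X^\circ=\Proj k[\Gamma_P]$ and $F$ is the union of the other components. The scheme $X_0$ is reduced of pure dimension $n$. So $n$ general linear forms $s_1,\ldots,s_n$ cut it transversally in nonsingular points, of which $n!\,m^n(\vol\Delta-\vol P)$ lie on $F$.

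Over a neighborhood of $0$, the zero scheme of the $s_i$ in $\XX$ is then finite \'etale and lies in the smooth locus of the family. After base change to a connected affine \'etale neighborhood $(B,0)$, it is a disjoint union of sections. Let $\Sigma^\circ$ be the union of those meeting $X^\circ$, and $\Sigma_F$ the union of the others.

Let $\XX'\to\XX_B$ be the blow-up of $\Sigma_F$, with exceptional divisor $E$, and put $\cM=\O(m)(-E)$. The special fiber $X_0'=X^\circ\cup F'$ is the blow-up of $X_0$ at nonsingular points, so it is reduced. The $s_i$ give sections of $\cM$ with zero scheme $\Sigma^\circ$. By Lemma~\ref{l:zariski}, $\cM$ is semiample. Let
\[
\psi\colon\XX'\to\YY=\Proj\bigoplus_j H^0(\XX',\cM^j)
\]
be the resulting surjection, which satisfies $\psi_*\O_{\XX'}=\O_\YY$. The scheme $\YY$ is integral and dominates $B$, so it is flat over $B$. Since $H^0(\XX',\cM^j)\otimes k(0)$ injects into $H^0(X_0',\cM^j)$ for every $j$, the fiber $\YY_0$ is reduced.

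On $X^\circ$ the bundle $\cM$ is ample, so $\psi$ is finite there. A point of $X^\circ\smallsetminus F$ is therefore isolated in its fiber. The fibers are connected, so $\psi$ is an isomorphism near such a point. In particular $\psi$ is birational, and $\YY_0$ has pure dimension $n$. On $F'$ the bundle $\cM$ is generated by $n$ sections, so $\dim\psi(F')\leq n-1$. Hence $\YY_0=\psi(X^\circ)$, and $X^\circ\to\YY_0$ is finite and birational. The proper closed invariant subset $X^\circ\cap F$ misses the dense orbit of $X^\circ$. This proves (a).

Take $j$ so large and divisible that $H^0(\cM^j)$ embeds $\YY$ and $V^{mj}=H^0(X(V),\O(mj))$. After deleting finitely many points of $B\smallsetminus\{0\}$, the map $\psi$ is birational on each fiber over $b\neq0$, and $H^0(\cM^j)$ commutes with base change to $b$. This gives (b).
\end{proof}

\section{Finitely generated subsystems}\label{s:sub}

In this section all volumes are Euclidean, with $\Z^d$ of covolume one.

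\subsection{Hyperplane flags}

We construct a map to $\P^d$ which is totally ramified at $p$, and use it to pull back toric linear systems.

\begin{proof}[Proof of Theorem~\ref{t:sub}(a)]
Let $\delta=\deg X$. The curve $C=Y_{d-1}$ also has degree $\delta$, so the image of $V^m$ on $C$ has dimension $m\delta+O(1)$. Hence there is an $f\in V^m$, nonzero on $C$, with
\[
N:=\ord_p(f|_C)\geq m\delta-O(1).
\]
We have $\nu(f)=Ne_d$ and $\nu(y_i)=e_i$, and $0\in\Delta$. So $\Delta$ contains the simplex with vertices $0,e_1,\ldots,e_{d-1},\delta e_d$. Both have volume $\delta/d!$, so they are equal (compare \cite{akl}).

Put $g_i=y_i^m$ for $i<d$, and $g_d=f$. These sections have finitely many common zeros. Let $\mathfrak b\subseteq\O_X$ be the ideal which they generate away from $p$, and which is trivial at $p$. Let $X'$ be the normalized blow-up of $\mathfrak b$, and let $\cM=\cL^m\otimes\mathfrak b\O_{X'}$. As sections of $\cM$, the $g_i$ have $p$ as their only common zero. By Lemma~\ref{l:zariski}, for all large $j$ some $g_0\in H^0(X',\cM^j)$ is nonzero at $p$. The morphism
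\[
(g_0:g_1^j:\cdots:g_d^j)\colon X'\to\P^d
\]
has the nonsingular point $p$ as the only point over $(1:0:\cdots:0)$. It is therefore finite and flat over a neighborhood of that point, of degree
\[
e=\dim_k\O_{X,p}/(g_1^j,\ldots,g_d^j)=(mj)^{d-1}Nj .
\]
This number is also the index of the lattice $\Lambda\subseteq\Z^d$ spanned by the $\nu(g_i^j)$.

Let $\bar R$ be the section ring of $\cL$ on the normalization of $X$. Since $X$ is normal at $p$, we can fix $c\in V^a$, independent of $m$ and $j$, with $c(p)\neq0$ and $c\bar R\subseteq R(V)$. Set $h_0=cg_0$ and $h_i=cg_i^j$ for $i\geq1$. These have degree $m'=mj+a$. Taking first $m$ and then $j$ large, we may assume that the simplex with vertices $\nu(h_i)/m'$ contains $P$.

Choose $\ell$ so that $Q=m'\ell P$ has its vertices in $\Lambda$, and $Q\cap\Lambda$ affinely generates $\Lambda$. Each point of $Q\cap\Lambda$ is the value of a unique monomial of degree $\ell$ in $h_0,\ldots,h_d$. Let $U$ be the span of these monomials. The $h_i$ are algebraically independent, so $R(U)$ is a semigroup ring, and
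\[
\dim U^i\sim \frac{\vol Q}{e}\,i^d .
\]
The function field of $X(U)$ is that of $\P^d$, and it has index $e$ in $K=k(X)$.

Let $R'$ be the integral closure of $R(U)$ in the polynomial ring $K[h_0^\ell]$. It is graded, it has fraction field $K(h_0^\ell)$, and it is finite of rank $e$ over $R(U)$. Thus $\dim R'_i\sim\vol(Q)\,i^d$. The ring $\bigoplus_i c^{\ell i}\bar R_{mj\ell i}$ is integrally closed in $K[h_0^\ell]$ and contains $R(U)$. Hence it contains $R'$, and so $R'_i\subseteq V^{m'\ell i}$.

Take $W=R'_i$, with $i$ so divisible that $R(W)$ is a Veronese subring of $R'$. Then $W$ is birational. The body $\Delta(W)$ contains $iQ$, and it has the same volume by \eqref{e:growth}. So $\Delta(W)=iQ=m'\ell iP$. Its vertices are values of elements of $U^i\subseteq W$, and Lemma~\ref{l:valuative}(c) shows that $\Gamma(W)$ is finitely generated.
\end{proof}

\begin{corollary}
Let $D$ be a big divisor on $X$ and let $\varepsilon>0$. There are an integer $m$ and a birational system $W\subseteq H^0(X,mD)$ such that $\deg X(W)\geq(\vol(D)-\varepsilon)m^d$ and $X(W)$ degenerates to an irreducible toric variety.
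\end{corollary}

\begin{proof}
For large $m_0$ the system $V=H^0(X,m_0D)$ is birational, and $\deg X(V)/m_0^d$ tends to $\vol(D)$ by Fujita approximation \cite[\S3]{lm}. Apply Theorem~\ref{t:sub}(a) to a hyperplane flag on $X(V)$, with $P$ close to $\Delta$, and then apply Anderson's theorem to $W$.
\end{proof}

\subsection{Nodal curves}

Let $S$ be a smooth projective surface, and let $C\subset S$ be an irreducible curve with $C^2\geq0$ and an ordinary node $o$. Let $X\to S$ be the blow-up of $o$. The strict transform $\widetilde C$ has two points $p,q$ over $o$, and we use the flag $X\supset\widetilde C\supset\{p\}$. Valuations at the node of a plane cubic are a known source of non-finite generation for complete linear systems \cite[\S6]{lxz}. The following bound applies to all birational subsystems.

\begin{proposition}\label{p:node}
Let $D$ be a divisor on $S$, and let $W\subseteq H^0(S,D)$ be a birational system, viewed on $X$. If $\Gamma(W)$ is finitely generated, then
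\[
2\vol\Delta(W)\leq\frac{(D\cdot C)^2}{C^2+4}.
\]
\end{proposition}

\begin{proof}
Removing the fixed curves of $W$ on $S$ translates $\Delta(W)$. It does not increase $D\cdot C$, since $C$ is nef. So assume there are none. Let $\mu\colon Z\to X\to S$ be a sequence of point blow-ups such that the moving part $M=\mu^*D-B$ of $W$ is free. The fixed part $B$ is $\mu$-exceptional. Write $C'$ for the strict transform of $C$, and again $p,q$ for its points over $o$.

Choose formal coordinates at $o$ with $C=\{xy=0\}$, where $p$ corresponds to the branch $x=0$. There is a chain of exceptional curves $G_1,\ldots,G_r$ on $Z$, with $p\in G_1$, $q\in G_r$ and $G_i\cap G_{i+1}\neq\emptyset$, whose valuations are monomial in $x,y$. To find it, start with the exceptional curve on $X$, and insert the new curve whenever $p$, $q$, or a node of the chain is blown up.

The values of sections of $mM$ for the flag $(C',p)$ differ from the original values by a substitution $u_2\mapsto u_2-au_1-a'm$, with $a,a'\in\Z$. This preserves area and finite generation. For the new flag, the body of $W$ lies in the body $\Delta(M)$ of the complete series. Both have area $M^2/2$, because $W$ is birational. So they are equal, and by Lemma~\ref{l:valuative} every rational point of $\Delta(M)$ is valuative.

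Let $M-tC'=A_t+N_t$ be the Zariski decomposition, with $A_t$ nef, and let $b$ be the largest $t$ for which $M-tC'$ is pseudoeffective. By \cite[Theorem 6.4]{lm} and its proof, $C'$ is not a component of $N_t$ for $0\leq t<b$, and
\[
\Delta(M)=\{(t,u)\mid 0\leq t\leq b,\ \ \alpha(t)\leq u\leq\alpha(t)+A_t\cdot C'\},
\]
where $\alpha(t)=\ord_p(N_t|_{C'})$. In particular $A_t\cdot C'>0$ for $0<t<b$.

Fix a rational $t\in(0,b)$. We claim that $A_t\cdot G_i>0$ for some $i$. The upper endpoint of the slice at $t$ is valuative, so it comes from a section of $mM$ with $m$ sufficiently divisible. The divisor of this section is $mtC'+mN_t+H$, where $H\in|mA_t|$ does not contain $C'$, and
\[
\ord_p(H|_{C'})=H\cdot C'>0 .
\]
So $H$ contains $p$ and no other point of $C'$. Suppose $H\cdot G_i=0$ for all $i$. Then $H$ contains every $G_i$ that it meets. It therefore contains $G_1$, then $G_2$, and finally $q$. This contradiction proves the claim.

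One curve $G$ of the chain therefore has $A_t\cdot G>0$ for a sequence of $t$ tending to $b$. For these $t$, it is not a component of $N_t$. Put $F=B+tC'+N_t=\mu^*D-A_t$. The exceptional divisor $F-\mu^*\mu_*F$ has nonpositive degree on every exceptional curve, so it is effective by the negativity lemma. Thus $F\geq\mu^*\mu_*F\geq t\mu^*C$. Comparing coefficients of $G$ and letting $t\to b$ gives
\begin{equation}\label{e:deep}
\ord_G(B)\geq b(\lambda+\kappa),\qquad\text{where }\lambda=\ord_G(x),\ \kappa=\ord_G(y).
\end{equation}

Now let $s\in W^m$ vanish to order exactly $mt$ along $C$, for some $t\in[0,b]$. Divide by the equation of $mtC$ to get a section $s_1$ of $mD-mtC$. By \eqref{e:deep}, $\ord_G(s_1)\geq m(b-t)(\lambda+\kappa)$. Since $\ord_G$ is monomial, the orders of $s_1$ on the two branches satisfy
\[
\ord_p(s_1|_C)\geq m(b-t)\frac{\lambda+\kappa}{\kappa},\qquad
\ord_q(s_1|_C)\geq m(b-t)\frac{\lambda+\kappa}{\lambda}.
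\]
Their sum is at most $m(D\cdot C-tC^2)$, and $\nu_2(s)=\ord_p(s_1|_C)+2mt$. These inequalities confine $\Delta(W)$ between two lines. Since $(\lambda+\kappa)^2\geq4\lambda\kappa$, its slice at $t$ has length at most $D\cdot C-tC^2-4(b-t)$. Integrating over $[0,b]$, we find
\[
2\vol\Delta(W)\leq 2b\,(D\cdot C)-(C^2+4)\,b^2\leq\frac{(D\cdot C)^2}{C^2+4}.\qedhere
\]
\end{proof}

\begin{example}
For a nodal cubic in $\P^2$, a birational system of plane curves of degree $m$ with finitely generated semigroup has image of degree at most $\frac{9}{13}m^2$.
\end{example}

\subsection{A counterexample}

Taking $C$ to be a fiber makes the bound in Proposition~\ref{p:node} independent of the volume.

\begin{proof}[Proof of Theorem~\ref{t:sub}(b)]
First let $d=2$. Let $S$ be the blow-up of $\P^2$ at the nine points where an irreducible nodal cubic meets a general cubic. The strict transform $C$ of the nodal cubic is a fiber of a morphism $S\to\P^1$. Let $\sigma\colon X\to S$ be the blow-up of the node, with exceptional curve $E$ and the flag above. Fix a very ample divisor $A=\sigma^*D_0-cE$ on $X$, so that $c>0$ and $h=D_0\cdot C>0$. For $\ell\geq0$, the divisor $L=A+\ell\sigma^*C$ is very ample, and $L^2=A^2+2\ell h$.

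A subsystem $W\subseteq H^0(X,mL)$ is also a subsystem of $H^0(S,m(D_0+\ell C))$, and this identification only translates its body. If $W$ is birational and $\Gamma(W)$ is finitely generated, Proposition~\ref{p:node} gives $2\vol\Delta(W)\leq m^2h^2/4$. For $V=H^0(X,L)$ and $\ell$ large, we conclude that
\begin{equation}\label{e:ratio}
\frac{\vol(\frac1m\Delta(W))}{\vol\Delta(V)}\leq\frac{h^2}{4(A^2+2\ell h)}\leq\varepsilon .
\end{equation}

For $d>2$, take $\P^{d-2}\times X$ with the complete system $V^+$ of $\O(1)\boxtimes L$. Use the product of a coordinate flag with $X$, followed by the given flag on $X$. Then $\Delta(V^+)$ is the product of the standard simplex with $\Delta(V)$. Let $W\subseteq(V^+)^m$ be birational with $\Gamma(W)$ finitely generated. Write $\nu'=(\nu_1,\ldots,\nu_{d-2})$, and let $u$ be a rational interior point of the projection of $\Delta(W)$ to $\R^{d-2}$.

Regard sections as polynomials in the coordinates of $\P^{d-2}$. The leading coefficients of those $s\in W^i$ with $\nu'(s)=iu$ span a graded linear series on $X$. Its body is the slice of $\Delta(W)$ over $u$, and the vertices of this slice are valuative. So its semigroup is finitely generated, by the proof of Lemma~\ref{l:valuative}(b). Hence the series is a finitely generated algebra, and some Veronese subring has the form $R(W')$.

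The system $W'$ is birational. Indeed, any nonzero rational function on $X$ is a ratio $s/s'$ of elements of some $W^i$. These have the same $\nu'$, and the function is also the ratio of their leading coefficients. Since $u$ is an interior point, multiplying $s$ and $s'$ by a suitable common homogeneous element of $R(W)$ puts both leading coefficients in $R(W')$.

By \eqref{e:ratio}, the slice over $u$ has area at most $\varepsilon m^2\vol\Delta(V)$. The area of a slice is continuous on the interior of the projection, so integrating over $u$ completes the proof.
\end{proof}

\end{document}
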